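\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\N}{\mathbb{N}}

\title{A Banach space reformulation of Suslin's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46B20, 46B15, 03E05, 03E75}
\keywords{Suslin trees, 3.2 intersection property, complemented subspaces, equilateral sets, cographs}

\begin{document}

\begin{abstract}
We prove that Suslin's hypothesis holds if and only if every nonseparable Banach space with a $1$-unconditional basis and the 3.2 intersection property contains a complemented copy of $c_0(\omega_1)$, $\ell_1(\omega_1)$ or $\ell_1(c_0)$. We also show that Suslin's hypothesis is consistent with the existence of a nonseparable combinatorial space without uncountable equilateral sets. This answers two questions of Borodulin-Nadzieja, Marsy and Ryduchowski.
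\end{abstract}

\maketitle

\section{Introduction}

Suslin's hypothesis, the assertion that there is no Suslin tree, has classical equivalent forms in terms of linear orders, topological spaces and Boolean algebras. Recently, Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr} showed that the Banach space generated by the chains of a Suslin tree contains no copy of $c_0(\omega_1)$ or $\ell_1(\omega_1)$ and no uncountable equilateral set. They asked for a natural property of Banach spaces, making no direct reference to combinatorics, such that a space with this property exists if and only if a Suslin tree does \cite[Problem 9.16]{bmr}. They also asked whether the existence of a combinatorial space of density $\omega_1$ without uncountable equilateral sets is equivalent to the existence of a Suslin tree. In this paper we give a property of the required kind, and we answer the second question in the negative.

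All Banach spaces are real. A family $(e_v)_{v\in V}$ of unit vectors is a \emph{$1$-unconditional basis} if its span is dense and the norm of a linear combination depends only on the moduli of the coefficients. A space has the \emph{3.2 intersection property} (3.2.I.P.) if any three closed balls which intersect pairwise have a common point. This property goes back to Hanner \cite{han} and was studied by Lindenstrauss \cite{lin} and Lima \cite{lima}. It is shared by all the spaces $L_1(\mu)$ and $C(K)$. We write $\ell_1(c_0)$ for the $\ell_1$-sum of a sequence of copies of $c_0$.

Our main result (Theorem \ref{main}) states that a Suslin tree exists if and only if there is a Banach space with the following property:
\begin{quote}
\emph{it is nonseparable, it has a $1$-unconditional basis and the 3.2.I.P., and it contains no complemented copy of $c_0(\omega_1)$, $\ell_1(\omega_1)$ or $\ell_1(c_0)$.}
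\end{quote}
We prove the corresponding statement for every regular uncountable cardinal.

The proof has three steps. Finite-dimensional spaces with the 3.2.I.P. were classified by Hansen and Lima \cite{hl}, and their relation to graphs is due to Reisner \cite{rei}. In Section \ref{secPrelim} we use extreme points to check that this relation persists in any dimension: a space with a $1$-unconditional basis has the 3.2.I.P. exactly when it is generated by a graph with no induced path on four vertices. In Section \ref{secMain} we extract a Suslin tree from such a graph when the three spaces above are omitted, and we prove that the space generated by the chains of a tree never contains a complemented copy of $\ell_1(c_0)$.

The question on equilateral sets is treated in Section \ref{secEquil}. The example given there also shows that $\ell_1(c_0)$ cannot be removed from our property.

\section{Preliminaries}\label{secPrelim}

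Throughout, $\kappa$ is a regular uncountable cardinal. A \emph{$\kappa$-Suslin tree} is a tree of height $\kappa$ with no chain and no antichain of size $\kappa$, and a Suslin tree is an $\omega_1$-Suslin tree.

\subsection{Cographs}

Sets of vertices of a graph are always considered with the induced graph structure. Such a set is \emph{homogeneous} if it is a clique or is independent. Two disjoint sets are \emph{joined} if every vertex of one is adjacent to every vertex of the other. We use the Erd\H{o}s--Dushnik--Miller theorem \cite{dm} in the following form: a graph of size $\kappa$ with no homogeneous set of size $\kappa$ contains both an infinite clique and an infinite independent set.

\begin{definition}
A graph is a cograph if no four of its vertices induce a path. A set $M$ of vertices is a module if each vertex outside $M$ is adjacent either to all or to none of the vertices of $M$.
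\end{definition}

The complement of a cograph is a cograph with the same modules. Intersections of modules are modules, and a module of a module is a module of the whole graph. Two disjoint modules are either joined or have no edges between them.

The comparability graph of a tree is a cograph. Indeed, if $a,b,c,d$ are consecutive vertices of a path, we may assume by symmetry that $b<c$. Then $d$, being comparable with $c$, is comparable with $b$, so the path is not induced.

\begin{lemma}\label{modules}
Let $G$ be a cograph on $V$ with no homogeneous set of size $\kappa$, and let $v\in V$. Then $V\setminus\{v\}$ can be partitioned into fewer than $\kappa$ modules of $G$.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbours of $v$, and partition $N$ into its connected components with respect to the complement of $G$. Distinct components are joined in $G$. Picking one vertex from each gives a clique, so there are fewer than $\kappa$ of them.

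Let $C$ be a component. The vertex $v$ and the vertices of $N\setminus C$ are adjacent to all of $C$. Suppose that some $z\notin N\cup\{v\}$ is adjacent to some, but not all, of the vertices of $C$. By connectedness there are non-adjacent $a,b\in C$ such that $z$ is adjacent to $a$ and not to $b$. Then $z,a,v,b$ induce a path, which is impossible. So $C$ is a module.

The same argument, applied to the complement of $G$, partitions the set $V\setminus(N\cup\{v\})$.
\end{proof}

\subsection{Extreme points and the 3.2 intersection property}

Given a graph $G$ on $V$, the space $X_G$ is the completion of $c_{00}(V)$ under the norm
$$
\norm{x}_G=\sup\Big\{\sum_{v\in K}|x(v)| : K\text{ is a finite clique of }G\Big\}.
$$
This is the combinatorial space generated by the finite cliques of $G$, and the unit vectors form a $1$-unconditional basis of it. In a space with a $1$-unconditional basis $(e_v)_{v\in V}$ we denote by $P_F$ the coordinate projection onto $F\subseteq V$, which is contractive.

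We need three known facts.
\begin{enumerate}[(F1)]
\item If $E$ is finite-dimensional and has the 3.2.I.P., then $|f(x)|=1$ for all extreme points $x$ of $B_E$ and $f$ of $B_{E^*}$ (see \cite{lin,lima}).
\item If $E_1$ and $E_2$ are finite-dimensional and have the 3.2.I.P., then so do $E_1\oplus_1E_2$ and $E_1\oplus_\infty E_2$ (see \cite{han,hl}).
\item A finite cograph with at least two vertices can be split into two nonempty sets which are joined or have no edges between them \cite{sei}.
\end{enumerate}

The finite-dimensional case of the next proposition is essentially contained in \cite{hl,rei}. We give a direct proof, based on changing a single sign of an extreme point; this device is also used in \cite[Section 3]{bft}.

\begin{proposition}\label{cograph}
A Banach space $X$ with a $1$-unconditional basis $(e_v)_{v\in V}$ has the 3.2.I.P. if and only if its norm is $\norm{\cdot}_G$ for some cograph $G$ on $V$. In this case, for every finite $F\subseteq V$, each extreme point of the unit ball of $P_FX$ has the form $\sum_{v\in I}\pm e_v$ with $I\subseteq F$ independent.
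\end{proposition}

\begin{proof}
Assume that $X$ has the 3.2.I.P., and declare distinct $u,v\in V$ adjacent when $\norm{e_u+e_v}=2$. Fix a nonempty finite $F\subseteq V$. The space $E=P_FX$ is $1$-complemented in $X$, so it has the 3.2.I.P.

Let $x$ and $f$ be extreme points of $B_E$ and $B_{E^*}$, and put $t_v=|x(v)f(e_v)|$. Changes of signs preserve extreme points, so (F1) gives
$$
\sum_{v\in F}t_v=1\qquad\text{and}\qquad |1-2t_v|=1\quad(v\in F).
$$
Hence the supports of $x$ and $f$ have exactly one common point. Since all coordinates of $x$ and $f$ have modulus at most $1$, both have modulus $1$ at that point. Each $v\in F$ lies in the support of some extreme point of $B_E$ and of some extreme point of $B_{E^*}$. Therefore all extreme points of both balls have coordinates in $\{0,\pm1\}$.

It follows that the support of an extreme point of $B_{E^*}$ is a clique, and that every edge in $F$ is contained in such a support. Consequently the support of an extreme point of $B_E$ is independent. If $K\subseteq F$ is any clique, the convex function $y\mapsto\sum_{v\in K}|y(v)|$ is then at most $1$ on the extreme points of $B_E$, and so on all of $B_E$. This proves that $\norm{y}=\norm{y}_G$ for $y\in E$.

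Suppose that $F=\{a,b,c,d\}$ induces a path, in this order. The edge $\{b,c\}$ is a maximal clique of $F$, so it is the support of an extreme point of $B_{E^*}$. The unit vector $e_a+e_d$ is a convex combination of extreme points of $B_E$, each of which equals $1$ at $a$ and at $d$, and so has support $\{a,d\}$. These two supports are disjoint, a contradiction. Thus $G$ is a cograph.

Conversely, let $G$ be a cograph. By (F2), (F3) and induction, $P_FX_G$ has the 3.2.I.P. for every finite $F$. Consider three pairwise intersecting balls in $X_G$, with centres $x_i$ and radii $r_i$. For each finite $F$ there is $z_F\in P_FX_G$ with $\norm{z_F-P_Fx_i}\leq r_i$ for $i=1,2,3$. Let $u=|x_1|+|x_2|+|x_3|$. Truncating each coordinate $z_F(v)$ to the interval $[-u(v),u(v)]$ preserves these inequalities, so we may assume that $|z_F|\leq u$. The order interval $[-u,u]$ is norm compact, and any cluster point of the net $(z_F)$ lies in all three balls.
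\end{proof}

The following lemma is essentially known from \cite{bmr}. We include a short proof.

\begin{lemma}\label{long}
If a graph $G$ has no homogeneous set of size $\kappa$, then $X_G$ contains no isomorphic copy of $c_0(\kappa)$ or $\ell_1(\kappa)$.
\end{lemma}

\begin{proof}
Suppose that $(x_\alpha)_{\alpha<\kappa}$ is equivalent to the basis of $c_0(\kappa)$. Each $x_\alpha$ has countable support, and each vertex belongs to countably many of these supports. Passing to a subfamily of size $\kappa$, we may assume that the supports are disjoint and that there are $\varepsilon>0$ and vertices $v_\alpha$ with $|x_\alpha(v_\alpha)|>\varepsilon$. Infinitely many of the $v_\alpha$ form a clique. The sum of $n$ of the corresponding vectors has norm at least $n\varepsilon$, a contradiction.

Suppose now that $(x_\alpha)_{\alpha<\kappa}$ is equivalent to the basis of $\ell_1(\kappa)$. After a small perturbation, the $x_\alpha$ are finitely supported and have rational coordinates. By the $\Delta$-system lemma we may assume that their supports form a $\Delta$-system and that they agree on its root. The vectors $y_\alpha=x_{2\alpha}-x_{2\alpha+1}$ are then disjointly supported and equivalent to the basis of $\ell_1(\kappa)$. Take $f\in X_G^*$ with $f(y_\alpha)=1$ for all $\alpha$. For some $\varepsilon>0$ there are $\kappa$ vertices $v$ with $|f(e_v)|>\varepsilon$, and infinitely many of them form an independent set. Since such a set spans $c_0$ isometrically, $f$ is unbounded, a contradiction.
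\end{proof}

\section{Suslin trees and complemented subspaces}\label{secMain}

We first show how to recover a tree from a cograph.

\begin{proposition}\label{tree}
Let $G$ be a cograph on a set $V$ of size $\kappa$. Assume that $G$ has no homogeneous set of size $\kappa$, and that no two sets of size $\kappa$ are joined. Then there is a $\kappa$-Suslin tree.
\end{proposition}

\begin{proof}
Call a set \emph{large} if it has size $\kappa$, and \emph{small} otherwise. By assumption,
\begin{equation}\label{noedges}
\text{there are no edges between two disjoint large modules.}
\end{equation}

We define families $L_\alpha$, $\alpha<\kappa$, of pairwise disjoint large modules. Let $L_0=\{V\}$. Given $L_\alpha$, choose for each $M\in L_\alpha$ a vertex $v_M\in M$, and use Lemma \ref{modules} to partition $M\setminus\{v_M\}$ into fewer than $\kappa$ modules. Let $L_{\alpha+1}$ consist of all the large pieces so obtained. If $\alpha$ is a limit ordinal, let $L_\alpha$ consist of all large sets of the form $\bigcap_{\beta<\alpha}M_\beta$, where $M_\beta\in L_\beta$.

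Order $T=\bigcup_{\alpha<\kappa}L_\alpha$ by reverse inclusion. For $\beta<\alpha$, each member of $L_\alpha$ is contained in exactly one $M\in L_\beta$, and it omits $v_M$. So $T$ is a tree with levels $L_\alpha$, incomparable members of $T$ are disjoint, and the vertices $v_M$ are distinct.

If $\mathcal A\subseteq T$ is an antichain, then $\{v_M:M\in\mathcal A\}$ is independent by \eqref{noedges}. Hence $\mathcal A$ is small. In particular, every level is small.

Let $\mathcal C\subseteq T$ be a chain and $M\in\mathcal C$. All the members of $\mathcal C$ properly contained in $M$ lie in a single piece of $M\setminus\{v_M\}$, which is a module. Thus $v_M$ is adjacent to all or to none of the later vertices $v_{M'}$, $M'\in\mathcal C$. Splitting $\mathcal C$ according to this alternative shows that $\{v_M:M\in\mathcal C\}$ is the union of a clique and an independent set. Hence $\mathcal C$ is small.

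To see that $T$ has height $\kappa$, we show by induction that $R_\alpha=V\setminus\bigcup L_\alpha$ is small for every $\alpha<\kappa$. At a successor step we discard, from each of fewer than $\kappa$ modules, one vertex and fewer than $\kappa$ small pieces. By regularity, the discarded set is small.

Let $\alpha$ be a limit ordinal. It suffices to show that $U=R_\alpha\setminus\bigcup_{\beta<\alpha}R_\beta$ is small. For $u\in U$ and $\beta<\alpha$, let $M_\beta(u)$ be the member of $L_\beta$ containing $u$. The set $C(u)=\bigcap_{\beta<\alpha}M_\beta(u)$ contains $u$, and it is small because $u\in R_\alpha$. If $C(u)\neq C(u')$, then $M_\beta(u)\neq M_\beta(u')$ for some $\beta$, so $u$ and $u'$ are not adjacent by \eqref{noedges}. Therefore there are fewer than $\kappa$ distinct sets $C(u)$, and $U$ is small.
\end{proof}

For a tree $T$, we write $X_T$ for the space associated with its comparability graph, so that the norm is computed along chains. In the next proof we use the usual diagonal argument (see \cite{tong}). If $F_1,\dots,F_n$ are disjoint sets, $z_1,\dots,z_n\in X_T$, and $\theta_1,\dots,\theta_n$ are independent random signs, then
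$$
\sum_kP_{F_k}z_k=\mathbb E\Big(\sum_k\theta_kP_{F_k}\Big)\Big(\sum_l\theta_lz_l\Big),
$$
and hence
\begin{equation}\label{diagonal}
\Big\Vert\sum_kP_{F_k}z_k\Big\Vert\leq\max_{\theta_l=\pm1}\Big\Vert\sum_l\theta_lz_l\Big\Vert.
\end{equation}
The same inequality holds in $X_T^*$ for the adjoint projections.

\begin{proposition}\label{nocopy}
For every tree $T$, the space $X_T$ contains no complemented copy of $\ell_1(c_0)$.
\end{proposition}

\begin{proof}
Suppose that it does. Transferring the unit vectors of $\ell_1(c_0)$ and their coordinate functionals, we obtain $x_{ij}\in X_T$ and $f_{ij}\in X_T^*$, for $i,j\in\N$, and a constant $C\geq1$, such that $f_{ij}(x_{ij})=1$ and
\begin{equation}\label{bounds}
\Big\Vert\sum_{j\in J}\pm x_{ij}\Big\Vert\leq C,\qquad
\Big\Vert\sum_{i\in I}\pm f_{i,j_i}\Big\Vert\leq C.
\end{equation}
Here $I$ and $J$ are arbitrary finite sets, and the signs and the remaining indices are arbitrary. Fix an integer $n>4C^2$.

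\medskip
Step 1: Choice of supports.

Let $D\subseteq T$ be the downward closure of a finite set. Then $D$ is a finite union of chains, so $P_DX_T$ is isomorphic to $\ell_1(D)$ and has the Schur property. For fixed $i$ the sequence $(x_{ij})_j$ is weakly null, so $\norm{P_Dx_{ij}}\to0$ as $j\to\infty$. Thus for every large $j$ there is a finite $F\subseteq T\setminus D$ with $f_{ij}(P_Fx_{ij})>1/2$.

We apply this $n$ times with $i=1$, then $n$ times with $i=2$, and so on up to $i=n$. Each time we use a new index $j$, and we let $D$ be the downward closure of the sets already chosen. After relabelling the second indices, we get pairwise disjoint finite sets $F_{ij}$, $1\leq i,j\leq n$, such that $f_{ij}(P_{F_{ij}}x_{ij})>1/2$. Writing $F_i=\bigcup_jF_{ij}$, we also have:
\begin{equation}\label{order}
\text{if $i<i'$, then no element of $F_{i'}$ is below an element of $F_i$.}
\end{equation}

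For $t\in F_{ij}$ put $y(t)=|x_{ij}(t)|$ and $w(t)=|f_{ij}(e_t)|$, and write $w(A)=\sum_{t\in A}w(t)$. Call $A\subseteq\bigcup_iF_i$ \emph{admissible} if it is an antichain which meets, for each $i$, at most one of the sets $F_{i1},\dots,F_{in}$. Any vector with coordinates $\pm1$ on an antichain, and $0$ elsewhere, has norm at most $1$. So the choice of the $F_{ij}$, together with \eqref{diagonal} and \eqref{bounds}, gives
\begin{enumerate}[(a)]
\item $\sum_{t\in F_{ij}}y(t)w(t)>1/2$ for all $i,j$;
\item $\sum_{t\in K}y(t)\leq C$ for every $i$ and every chain $K\subseteq F_i$;
\item $w(A)\leq C$ for every admissible $A$.
\end{enumerate}

\medskip
Step 2: An admissible set of large weight.

Let $1\leq i\leq n$, and let $A\subseteq\bigcup_{i'>i}F_{i'}$ be admissible. We claim that there is an admissible $A'\subseteq\bigcup_{i'\geq i}F_{i'}$ with $w(A')>w(A)+1/(4C)$.

For $t\in F_i$ put $\nu(t)=w(\{a\in A:t<a\})$. The predecessors of a node form a chain, so by (b) and (c),
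$$
\sum_{t\in F_i}y(t)\nu(t)=\sum_{a\in A}w(a)\sum_{t\in F_i,\ t<a}y(t)\leq C^2.
$$
Hence there is $j$ with $\sum_{t\in F_{ij}}y(t)\nu(t)\leq C^2/n<1/4$. By (a),
$$
\sum_{t\in F_{ij}}y(t)\,\big(w(t)-\nu(t)\big)^+>\frac14.
$$
By (b), the restriction of $y/C$ to $F_{ij}$ lies in the unit ball of $P_{F_{ij}}X_T$. By Proposition \ref{cograph}, it is a convex combination of signed indicators of antichains. So some antichain $B\subseteq F_{ij}$ satisfies $\sum_{t\in B}(w(t)-\nu(t))^+>1/(4C)$. Removing points from $B$, we may assume that $w>\nu$ on $B$. Define
$$
A'=B\cup\{a\in A: a\text{ is not above any element of }B\}.
$$
By \eqref{order}, no element of $A$ is below an element of $B$, so $A'$ is an antichain, and it is admissible. Moreover,
$$
w(A')\geq w(A)+\sum_{t\in B}\big(w(t)-\nu(t)\big)>w(A)+\frac1{4C},
$$
as claimed.

Starting with the empty set, apply the claim for $i=n,n-1,\dots,1$. We obtain an admissible set of weight greater than $n/(4C)>C$, which contradicts (c).
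\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be a regular uncountable cardinal. The following are equivalent:
\begin{enumerate}[(i)]
\item There is a $\kappa$-Suslin tree.
\item There is a Banach space of density $\kappa$, with a $1$-unconditional basis and the 3.2.I.P., which contains no isomorphic copy of $c_0(\kappa)$ or $\ell_1(\kappa)$ and no complemented copy of $\ell_1(c_0)$.
\item There is a Banach space of density at least $\kappa$, with a $1$-unconditional basis and the 3.2.I.P., which contains no $1$-complemented isometric copy of $c_0(\kappa)$, $\ell_1(\kappa)$ or $\ell_1(c_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a $\kappa$-Suslin tree. Its comparability graph is a cograph of size $\kappa$ with no homogeneous set of size $\kappa$. By Proposition \ref{cograph}, Lemma \ref{long} and Proposition \ref{nocopy}, the space $X_T$ is as in (ii). Clearly (ii) implies (iii).

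Let $X$ be as in (iii), and suppose that there is no $\kappa$-Suslin tree. By Proposition \ref{cograph}, $X=X_G$ for a cograph $G$ with at least $\kappa$ vertices. A homogeneous set of size $\kappa$ would span a $1$-complemented isometric copy of $c_0(\kappa)$ or $\ell_1(\kappa)$, so there is no such set. By Proposition \ref{tree}, every set of $\kappa$ vertices contains two joined sets of size $\kappa$.

Start with any set $W_0$ of $\kappa$ vertices, and choose recursively joined sets $U_i,W_i\subseteq W_{i-1}$ of size $\kappa$. The sets $U_1,U_2,\dots$ are pairwise joined. Each $U_i$ contains a countably infinite independent set $I_i$, by the Erd\H{o}s--Dushnik--Miller theorem. The cliques in $\bigcup_iI_i$ are the sets having at most one point in each $I_i$. So for $x$ finitely supported in this union,
$$
\norm{x}_G=\sum_i\max_{v\in I_i}|x(v)|.
$$
Thus $\bigcup_iI_i$ spans a $1$-complemented isometric copy of $\ell_1(c_0)$, a contradiction.
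\end{proof}

The property stated in the introduction lies between those in (ii) and (iii) for $\kappa=\omega_1$, so we obtain the announced reformulation.

\begin{corollary}\label{SH}
Suslin's hypothesis holds if and only if every nonseparable Banach space with a $1$-unconditional basis and the 3.2.I.P. contains a complemented copy of $c_0(\omega_1)$, $\ell_1(\omega_1)$ or $\ell_1(c_0)$.
\end{corollary}

\section{Equilateral sets}\label{secEquil}

A subset of a Banach space is \emph{equilateral} if all distances between distinct elements of it are equal. Nonseparable spaces without uncountable equilateral sets have been obtained from strong colourings by Koszmider \cite{kos} and by Koszmider and Ryduchowski \cite{kr}. The example below follows the same principle. It uses the colouring of pairs of reals by the parity of their first difference (see \cite{gkks}), which has the advantage of producing a cograph.

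We begin with a standard Luzin-type construction under the continuum hypothesis (CH).

\begin{lemma}[CH]\label{luzin}
There are distinct points $r_\alpha\in2^\omega$, $\alpha<\omega_1$, with the following property. For every $n\geq1$ and every uncountable family $\mathcal A$ of pairwise disjoint increasing $n$-tuples of countable ordinals, the set
$$
\{(r_{\alpha_1},\dots,r_{\alpha_n}):(\alpha_1,\dots,\alpha_n)\in\mathcal A\}
$$
is somewhere dense in $(2^\omega)^n$.
\end{lemma}

\begin{proof}
Enumerate the closed nowhere dense subsets of all finite powers of $2^\omega$ as $N_\xi\subseteq(2^\omega)^{n_\xi}$, $\xi<\omega_1$. We choose the $r_\alpha$ recursively so that, whenever $\xi\leq\alpha_1<\dots<\alpha_k$ and $k\leq n_\xi$, the section of $N_\xi$ over $(r_{\alpha_1},\dots,r_{\alpha_k})$ is nowhere dense. For $k=n_\xi$ this means that the tuple is not in $N_\xi$. At stage $\alpha$ there are countably many requirements, and by the Kuratowski--Ulam theorem each of them holds for a comeagre set of values of $r_\alpha$. So we can meet them all with a new point.

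If the set in the statement were nowhere dense, it would be contained in some $N_\xi$. But $\mathcal A$ contains a tuple all of whose entries exceed $\xi$, a contradiction.
\end{proof}

\begin{theorem}[CH]\label{equil}
There is a cograph $G$ on $\omega_1$ such that $X_G$ has no uncountable equilateral set. The space $X_G$ has the 3.2.I.P. and contains no copy of $c_0(\omega_1)$ or $\ell_1(\omega_1)$.
\end{theorem}

\begin{proof}
Take $(r_\alpha)$ from Lemma \ref{luzin}. Declare distinct $\alpha,\beta$ adjacent when the least $m$ with $r_\alpha(m)\neq r_\beta(m)$ is even. Any four vertices split, at the first coordinate where the corresponding reals do not all agree, into two nonempty sets which are joined or have no edges between them. A path on four vertices has no such splitting, so $G$ is a cograph.

Suppose that $(x_\xi)_{\xi<\omega_1}$ are vectors of $X_G$ at mutual distance $1$. Choose finitely supported vectors $y_\xi$ with rational coordinates such that $\norm{x_\xi-y_\xi}<1/20$. By the $\Delta$-system lemma and counting, we may assume that
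$$
y_\xi=z+\sum_{k=1}^na_ke_{\alpha(\xi,k)},
$$
where $z$, $n\geq1$ and $a=(a_1,\dots,a_n)$ do not depend on $\xi$, and the tuples $(\alpha(\xi,k))_{k\leq n}$ are increasing and pairwise disjoint. We may also assume that there are distinct binary strings $s_1,\dots,s_n$ of equal length such that $r_{\alpha(\xi,k)}$ extends $s_k$ for all $\xi$ and $k$. For $k\neq l$, whether $\alpha(\xi,k)$ and $\alpha(\eta,l)$ are adjacent then depends only on $k$ and $l$. This defines a graph $H$ on $\{1,\dots,n\}$. Put $c=\norm{a}_H$.

By Lemma \ref{luzin}, the tuples $(r_{\alpha(\xi,k)})_{k\leq n}$ are dense in a basic open box. We may take this box to be given by strings $t_k$ extending $s_k$, all of the same even length. Choose $\xi,\eta,\zeta$ such that, for every $k$, the reals $r_{\alpha(\xi,k)}$, $r_{\alpha(\eta,k)}$ and $r_{\alpha(\zeta,k)}$ extend $t_k{}^\frown00$, $t_k{}^\frown1$ and $t_k{}^\frown01$, respectively. Then each $\alpha(\xi,k)$ is adjacent to $\alpha(\eta,k)$ and not to $\alpha(\zeta,k)$.

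A clique in the support of $y_\xi-y_\eta$ may therefore contain both vertices lying over each point of a clique of $H$. A clique in the support of $y_\xi-y_\zeta$ contains at most one of them. Hence
$$
\norm{y_\xi-y_\eta}=2c\qquad\text{and}\qquad\norm{y_\xi-y_\zeta}=c.
$$
Both numbers should be within $1/10$ of $1$, which is impossible.

Finally, the unit vectors indexed by a homogeneous set are equilateral, so $G$ has no uncountable homogeneous set. The last assertion follows from Proposition \ref{cograph} and Lemma \ref{long}.
\end{proof}

Jensen proved that, if ZFC is consistent, then so is ZFC together with CH and Suslin's hypothesis (see \cite{dj}). In his model Theorem \ref{equil} gives the following.

\begin{corollary}
It is relatively consistent with ZFC that there is no Suslin tree, while some combinatorial Banach space of density $\omega_1$ has no uncountable equilateral set. Moreover, Corollary \ref{SH} fails in this model if $\ell_1(c_0)$ is deleted from its statement.
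\end{corollary}

\section{Final remarks}

The equivalence for equilateral sets asked about in \cite{bmr} does hold within the class of spaces considered here.

\begin{corollary}
A Suslin tree exists if and only if there is a nonseparable Banach space with a $1$-unconditional basis and the 3.2.I.P. which has no uncountable equilateral set and no complemented copy of $\ell_1(c_0)$.
\end{corollary}

\begin{proof}
By \cite{bmr}, the space $X_T$ generated by the chains of a Suslin tree $T$ has no uncountable equilateral set. It has the other properties by Propositions \ref{cograph} and \ref{nocopy}. Conversely, $c_0(\omega_1)$ and $\ell_1(\omega_1)$ contain uncountable equilateral sets, so a space as in the statement satisfies condition (iii) of Theorem \ref{main} for $\kappa=\omega_1$.
\end{proof}

Our property is partly isometric, since the 3.2.I.P. is what provides the modules from which the tree is built. We leave the following questions open.

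\begin{question}
Does Corollary \ref{SH} remain true if the 3.2.I.P. is weakened to having numerical index one?
\end{question}

\begin{question}
Is there a reformulation of Suslin's hypothesis which uses only classical isomorphic properties of Banach spaces?
\end{question}

\end{document}
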